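\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\title{Global hypoelliptic estimates for the linearized non-cutoff Boltzmann operator by freezing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global hypoelliptic estimate of Alexandre, H\'erau and Li for the linearized Boltzmann operator without angular cutoff. We freeze the collision kernel on small balls, solve an ordinary differential equation in Fourier variables, and control the remainders by one energy inequality. No symbolic calculus, Wick quantization or known coercivity estimate is used. We also show that the original statement needs a correction at low spatial frequencies when $\gamma+2s<-1$, and we prove the corrected estimate for all $\gamma>-3$ and $0<s<1$.
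\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the operator
\[
\PP=v\cdot\partial_x-\LL
\]
on $L^2(\R^3_x\times\R^3_v)$, where $\LL$ is the non-cutoff Boltzmann collision operator linearized at a Maxwellian. Alexandre, H\'erau and Li \cite{AHL} found the sharp weights and derivatives of $f$ that are controlled by $\PP f$. Our aim is an elementary proof of their estimate, stated in Theorem \ref{main}. We describe the model, then the result and its background, and finally the method.

\subsection{Model and notations}

The collision operator is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\Sph}B\,(G'_*F'-G_*F)\,d\sigma\,dv_* .
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The cross section is $B=|v-v_*|^\gamma b(\cos\theta)$, with $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$. The function $b\ge0$ is measurable and vanishes for $\theta>\pi/2$. For some $c_b>0$ and $\theta_0\in(0,\pi/2]$ we assume
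\begin{equation}\label{hyp}
c_b^{-1}\theta^{-1-2s}\ind_{\theta\le\theta_0}\le\sin\theta\,b(\cos\theta)\le c_b\,\theta^{-1-2s},
\qquad 0<s<1,\quad\gamma>-3 .
\end{equation}
With $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, the linearized operator is $\LL=\LL_1+\LL_2$, where
\[
\LL_1f=\mu^{-1/2}Q(\mu,\sqrt\mu f),\qquad \LL_2f=\mu^{-1/2}Q(\sqrt\mu f,\mu).
\]
Singular integrals are principal values, as explained in Appendix \ref{apv}.

\subsubsection{Notations}

We write $\jap v=(1+|v|^2)^{1/2}$ and $D=-i\partial$. The variables dual to $x$ and $v$ are $\xi$ and $\eta$. The $L^2$ norm and scalar product are $\norm\cdot$ and $(\cdot,\cdot)$, and $\BB_r(w)$ is the ball of center $w$ and radius $r$. The operator with classical symbol $p(v,\eta)$ is
\[
u\longmapsto(2\pi)^{-3}\int e^{iv\cdot\eta}p(v,\eta)\hat u(\eta)\,d\eta .
\]
As in \cite{AHL}, $\jap{v\wedge D_v}^{2s}$ has classical symbol $\jap{v\wedge\eta}^{2s}$. The constants in $\lesssim$ and $\approx$ may depend on the data in \eqref{hyp} and on fixed parameters such as $l$. They never depend on $f$, on $\xi$ or on the center $w$ of a ball.

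Two weights occur throughout:
\begin{equation}\label{weights}
W(v)=\jap v^{\gamma+2s},\qquad m(v,\eta)=\jap v^\gamma\big(|\eta|^2+|v\wedge\eta|^2\big)^s .
\end{equation}
If $|v-w|\le2$, then $W(v)\approx W(w)$ and $m(v,\eta)\approx m(w,\eta)$. We also use Peetre's inequality $\jap{v+h}^q\lesssim\jap v^q\jap h^{|q|}$ and the elementary fact that, for fixed $q>-d$, $c>0$ and $R\ge0$,
\begin{equation}\label{gauss}
\int_{\alpha\in\R^d,\ |\alpha|\ge R}|\alpha|^qe^{-c|y+\alpha|^2}d\alpha\approx\jap y^q,\qquad y\in\R^d .
\end{equation}

\subsection{Main result and bibliographic comments}

\begin{thm}\label{main}
Assume \eqref{hyp} and let $l\in\R$.
\begin{enumerate}[i)]
\item There is a constant $C_l$ such that every $f\in\Sch(\R^3_x\times\R^3_v)$ satisfies
\begin{equation}\label{est}
\begin{split}
&\norm{\jap v^\gamma\jap{D_v}^{2s}f}+\norm{\jap v^\gamma\jap{v\wedge D_v}^{2s}f}+\norm{\jap v^{\gamma+2s}f}\\
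&\qquad+\norm{\jap v^{\frac\gamma{2s+1}}|D_x|^{\frac{2s}{2s+1}}f}
+\norm{\jap v^{\frac\gamma{2s+1}}|v\wedge D_x|^{\frac{2s}{2s+1}}f}\\
&\qquad\qquad\le C_l\big(\norm{\PP f}+\norm{\jap v^lf}\big).
\end{split}
\end{equation}
\item The same estimate holds with $\jap{D_x}$ and $\jap{v\wedge D_x}$ in place of $|D_x|$ and $|v\wedge D_x|$ if and only if
\begin{equation}\label{range}
\gamma+2s\ge-1\qquad\text{or}\qquad l\ge\frac\gamma{2s+1}.
\end{equation}
\end{enumerate}
\end{thm}

The estimate in ii) is \cite[Theorem 1.1]{AHL}, where it is stated without condition \eqref{range}. We thus prove that theorem in every case in which it is true. This covers all $l$ and all inverse power laws, for which $\gamma+2s=1-2s>-1$. Outside \eqref{range} the obstruction lies at $\xi=0$. There the brackets produce the weight $\jap v^{\gamma/(2s+1)}$, which is stronger than the weight $\jap v^{\gamma+2s}$ supplied by the collisions.

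The exponent $2s/(2s+1)$ is that of Bouchut's transfer of regularity \cite{Bou}. Sharp estimates for models in which $\LL$ is replaced by a fractional Laplacian are due to Lerner, Morimoto and Pravda-Starov \cite{LMP} and to Alexandre \cite{A1}; see also \cite{CZ,NZ}. Operators of Landau type were treated by H\'erau and Pravda-Starov \cite{HP}, and by simpler means in \cite{A2}. For $\LL$ itself, the weight $W$ and the anisotropic derivatives appear at the level of quadratic forms in the coercivity estimates of \cite{AMUXY,GS}.

The proof in \cite{AHL} starts from such a coercivity estimate. It places the main part of $\LL$ in a Weyl--H\"ormander class, inverts several operators in that calculus, and uses a multiplier in the Wick quantization. Recent subelliptic estimates for the Boltzmann operator, such as those in \cite{LLX,LLW}, also rely on multipliers and pseudo-differential calculus. We know of no earlier proof of the full estimate that avoids these tools.

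\subsection{Further comments and methodology}

\emph{Freezing the coefficients.} Up to a harmless integral operator, $-\LL$ is the sum of a symmetric jump operator $A$ and a potential of size $W$. Take the Fourier transform in $x$, restrict to a small ball of center $w$, and freeze the kernel of $A$ at $w$. In the variable $\eta$ one obtains
\[
-\xi\cdot\partial_\eta+p(\eta),\qquad p(\eta)\approx\text{constant}+m(w,\eta).
\]
This operator is inverted by integration along lines. The function $m(w,\cdot)$ is a power of a Euclidean norm, and the resulting estimate does not depend on which norm it is. So the anisotropy at large velocities costs nothing, and one radius serves for all $w$. The gains in $x$ and in $v$ come out together.

\medskip
\emph{On the remainders.} Testing the equation against $Wf$ controls an energy density $E$ in $L^2$. The long jumps, the non-even part of the kernel and the commutator with a cutoff are all bounded pointwise by $E$, by the Cauchy--Schwarz inequality. This takes the place of the composition formulas. No symbol is differentiated in $\eta$.

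\medskip
\emph{On the angular derivative.} The symbol $\jap{v\wedge\eta}^{2s}$ has second $v$-derivatives of size $|\eta|^2$ where $v$ is parallel to $\eta$, so it needs a separate argument. We separate its variables by writing the sine of an angle, raised to the power $s$, as a distance in a Hilbert space.

\medskip
\emph{On what is borrowed.} The splitting into a jump operator and a potential is used in \cite{GS}, where it is traced to Pao. The even kernel $k$ below and the size $m$ of its symbol come from \cite{AHL}. Lemma \ref{L2} is known \cite{AMUXY,AHL}. Freezing coefficients is Korn's classical device; see \cite{N} for fractional Kolmogorov equations with variable kernels. Imbert and Silvestre \cite{IS} obtained local estimates that are uniform at large velocities through a linear change of variables. The proof of Lemma \ref{ode} is a stationary version of the argument of Niebel and Zacher \cite{NZ}, and the Hilbert space embedding is Schoenberg's \cite{Sch}. Whatever we need from these works is proved below. The only result of kinetic theory that we quote is the cancellation lemma of \cite{ADVW}, which is a change of variables.

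\subsection{Organization of the article}

Section \ref{s2} splits $\LL$ and proves the energy inequality. Section \ref{s3} treats the short jumps and the frozen operator. Theorem \ref{main} is proved in Section \ref{s4}. The appendix collects some integral formulas. Until Subsection \ref{send}, $f\in\Sch(\R^3_v)$ is complex valued and $\xi\in\R^3$ is a parameter.

\section{First estimates on the collision operator}\label{s2}

We use the Carleman variables of Appendix \ref{acarl},
\[
v'=v+h,\qquad v'_*=v+\alpha,\qquad v_*=v+\alpha+h,\qquad\alpha\perp h,
\]
and the density $\beta(\alpha,h)$ defined there. In particular $f'=f(v+h)$.

\subsection{Study of $\LL_2$}

\begin{lem}\label{L2}
For every $l\in\R$ we have $\norm{\LL_2f}\lesssim\norm{\jap v^lf}$.
\end{lem}

\begin{proof}
Since $\mu\mu_*=\mu'\mu'_*$,
\[
\LL_2f=\iint B\big(\sqrt{\mu'\mu_*}-\sqrt{\mu\mu'_*}\big)f'_*\,d\sigma\,dv_*
+\sqrt\mu\iint B\big((\sqrt\mu f)'_*-(\sqrt\mu f)_*\big)\,d\sigma\,dv_* .
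\]
By the cancellation lemma \eqref{cancel}, the second term is an integral operator with kernel $C_B|v-y|^\gamma\sqrt{\mu(v)\mu(y)}$. For the first term put $y=v+\alpha$ and $\Phi(h)=\sqrt{\mu(v+h)\mu(y+h)}$. By \eqref{carl} and the evenness of $\beta$, its kernel is
\[
\kappa(v,y)=\frac12\int_{\alpha^\perp}\frac{|h|}{|\alpha|}\,\beta(\alpha,h)\big(\Phi(h)+\Phi(-h)-2\Phi(0)\big)\,dh .
\]
If $|z|\le|\alpha|=|y-v|$, then $|z|\le|v+z|+|y+z|$, and so $|v|+|y|\le3(|v+z|+|y+z|)$. Hence $|\partial^2\Phi(z)|\lesssim e^{-c(|v|^2+|y|^2)}$ for such $z$, with some $c>0$. Now \eqref{beta} gives
\[
|\kappa(v,y)|\lesssim e^{-c(|v|^2+|y|^2)}|\alpha|^{\gamma+2s}\int_{h\in\alpha^\perp,\ |h|\le|\alpha|}\frac{dh}{|h|^{2s}}
\lesssim|v-y|^{\gamma+2}e^{-c(|v|^2+|y|^2)} .
\]
Both kernels are therefore $O\big(|v-y|^\gamma e^{-|v-y|}\jap y^l\big)$. As $\gamma>-3$, Young's convolution inequality concludes the proof.
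\end{proof}

\subsection{Splitting of $\LL_1$}

Define
\[
k(v,h)=\int_{h^\perp}\beta(\alpha,h)\mu(v+\alpha)\,d\alpha,\qquad
\rho(v,h)=e^{-v\cdot h/2-|h|^2/4},\qquad K=k\rho .
\]
Since $\alpha\perp h$, we have $\mu_*=\rho^2\mu'_*$. Therefore
\[
\LL_1f=\iint B\big(\sqrt{\mu_*\mu'_*}\,f'-\mu_*f\big)\,d\sigma\,dv_*=\int k\,(\rho f'-\rho^2f)\,dh,
\]
that is,
\begin{equation}\label{split}
-\LL_1=A+V,\qquad Af=\int K\,(f-f')\,dh,\qquad V=\int k\,(\rho^2-\rho)\,dh .
\end{equation}
The kernel $k$ is even in $h$. The kernel $K=\int_{h^\perp}\beta\sqrt{\mu(v+\alpha)\mu(v+h+\alpha)}\,d\alpha$ is symmetric, in the sense that $K(v,h)=K(v+h,-h)$. Thus, for $\varphi\in\Sch(\R^3)$,
\begin{equation}\label{form}
(Af,\varphi)=\frac12\iint K\,(f-f')(\bar\varphi-\bar\varphi')\,dh\,dv .
\end{equation}

In the rest of this section we write $h=r\omega$, with $r>0$ and $\omega\in\Sph$, and
\[
t=v\cdot\omega,\qquad\Theta_c(v,\omega)=\jap v^{1+\gamma+2s}e^{-ct^2}.
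\]

\begin{lem}\label{kernel}
\begin{enumerate}[i)]
\item For every multi-index $j$ we have $|\partial_v^jk|\lesssim r^{-3-2s}\Theta_{1/3}$. For $r\le1$ we have $k\gtrsim r^{-3-2s}\Theta_1$.
\item For every $c>0$,
\[
\int_{\Sph}\Theta_c\,d\omega\approx W(v),\qquad\int_{\Sph}\Theta_c\,|\omega\cdot\eta|^{2s}d\omega\approx m(v,\eta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $q=1+\gamma+2s>-2$. By \eqref{gauss} in the plane $\omega^\perp$,
\[
\int_{\alpha\in\omega^\perp,\ |\alpha|\ge R}|\alpha|^qe^{-c|v+\alpha|^2}d\alpha\approx e^{-ct^2}\jap{v-t\omega}^q .
\]
Up to constants, the last factor lies between $\jap v^q\jap t^{-|q|}$ and $\jap v^q\jap t^{|q|}$. We combine this with \eqref{beta}. For the upper bound take $R=0$ and use $|\partial^j\mu(y)|\lesssim e^{-2|y|^2/5}$. For the lower bound take $R=R_0$ and $c=1/2$.

ii) Use spherical coordinates about an axis containing $v$, with height $z\in[-1,1]$ and azimuth $\phi$, so that $d\omega=dz\,d\phi$ and $t=|v|z$. Let $\eta_\parallel$ and $\eta_\perp$ be the components of $\eta$ along and across the axis. For a suitable origin of $\phi$,
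\[
\omega\cdot\eta=z\eta_\parallel+\sqrt{1-z^2}\,|\eta_\perp|\cos\phi .
\]
By homogeneity and compactness, $\int_0^{2\pi}|X+Y\cos\phi|^{2s}d\phi\approx|X|^{2s}+|Y|^{2s}$ for real $X,Y$. The integrals of $1$, $(1-z^2)^s$ and $|z|^{2s}$ against $e^{-c|v|^2z^2}dz$ on $[-1,1]$ are comparable to $\jap v^{-1}$, $\jap v^{-1}$ and $\jap v^{-1-2s}$. So the first integral in ii) is comparable to $W$, and the second to $\jap v^\gamma(|\eta_\parallel|^{2s}+\jap v^{2s}|\eta_\perp|^{2s})$. Finally $\eta_\parallel^2+\jap v^2|\eta_\perp|^2=|\eta|^2+|v\wedge\eta|^2$.
\end{proof}

We record two moment bounds. The quadratic form $t^2/3+rt/2+r^2/4$ is positive definite, so $K\lesssim r^{-3-2s}e^{-cr^2}\Theta_c$ for some $c>0$. Hence, for every $n$,
\begin{equation}\label{mom1}
\int K\,|h|^2\jap h^n\,dh\lesssim W .
\end{equation}
For $r\le1$ we have $\rho^{-1}\lesssim e^{|t|}$ and $|\rho-1|\lesssim re^{|t|}$. Since $e^{3|t|}\Theta_{1/3}\lesssim\Theta_{1/4}$, we obtain
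\begin{equation}\label{mom2}
\int_{|h|\le1}k\,(1+\rho^{-1})\big(|h|+|\rho-1|\big)^2dh\lesssim W .
\end{equation}
In the definition of $A$, write $K=k+k(\rho-1)$ for $|h|\le1$, and average over $\pm h$ in the term with $k$. The two moment bounds then give
\begin{equation}\label{Abound}
|Af(v)|\lesssim W(v)\max_{|j|\le2}\norm{\partial^jf}_{L^\infty}.
\end{equation}

\subsection{Study of the multiplicative term $V$}

\begin{lem}\label{pot}
There are $c,C>0$ such that $cW-C\jap v^\gamma\le V\le CW$.
\end{lem}

\begin{proof}
We have
\[
2V=\int k\,(\rho^2-1)\,dh+\int k\,(\rho-1)^2dh .
\]
The first integral equals $\iint B(\mu_*-\mu'_*)\,d\sigma\,dv_*$, which is $O(\jap v^\gamma)$ by \eqref{cancel} and \eqref{gauss}. We show that the second is comparable to $W$.

On the set $\{1/2\le r\le1,\ t\ge0\}$ we have $\rho\le e^{-1/16}$, so the lower bound follows from Lemma \ref{kernel}. For the upper bound, \eqref{mom2} covers $|h|\le1$, and Lemma \ref{kernel} gives $\int_{|h|>1}k\,dh\lesssim W$. Lastly, $|v'-v|>1$ forces $\theta>|v-v_*|^{-1}$, so that
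\[
\int_{|h|>1}k\rho^2dh=\iint_{|v'-v|>1}B\mu_*\,d\sigma\,dv_*\lesssim\int|v-v_*|^{\gamma+2s}\mu_*\,dv_*\lesssim W .\qedhere
\]
\end{proof}

\subsection{The energy inequality}

To $f$ and $\xi$ we associate the functions
\begin{equation}\label{gE}
g=(iv\cdot\xi+A+V)f,\qquad E=\Big(W\int K\,|f-f'|^2dh+W^2|f|^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{energy}
For every $l\in\R$ we have $\norm g+\norm E\lesssim\norm{(iv\cdot\xi-\LL)f}+\norm{\jap v^lf}$.
\end{lem}

\begin{proof}
Since $g=(iv\cdot\xi-\LL)f+\LL_2f$, Lemma \ref{L2} gives the bound for $g$. By \eqref{form},
\begin{align*}
2\re(Af,Wf)&=\iint KW'|f-f'|^2+\re\iint K\,(W-W')(f-f')\bar f\\
&\ge\frac12\iint KW'|f-f'|^2-\frac12\iint K\,\frac{(W-W')^2}{W'}|f|^2 .
\end{align*}
In the first integral we may replace $W'$ by $W$, by symmetry. The mean value theorem and Peetre's inequality give $(W-W')^2/W'\lesssim\jap v^{-2}W|h|^2\jap h^n$ for some $n$. So the last integral is $O(\norm{\jap v^{-1}Wf}^2)$, by \eqref{mom1}. The term $iv\cdot\xi$ does not contribute to $\re(g,Wf)$, and Lemma \ref{pot} yields
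\[
\norm E^2\lesssim\norm g\,\norm{Wf}+\norm{\jap v^{-s}Wf}^2 .
\]
For every $\delta>0$ we have $\jap v^{-s}W\le\delta W+C_{\delta,l}\jap v^l$. Since $\norm{Wf}\le\norm E$, a small $\delta$ gives $\norm E\lesssim\norm g+\norm{\jap v^lf}$.
\end{proof}

\section{The principal part}\label{s3}

Let $0<\varepsilon\le1$. In this section the constants in $\lesssim$ and $\approx$ do not depend on $\varepsilon$. For $y\in\R^3$ set
\[
J_yu(v)=\int_{|h|\le\varepsilon}k(y,h)\big(u(v)-u(v+h)\big)\,dh,\qquad Ju(v)=(J_vu)(v).
\]
Thus $J$ consists of the short jumps with the even kernel, and $J_y$ is $J$ frozen at $y$. The operator $J_y$ is the Fourier multiplier with symbol
\[
a(y,\eta)=\int_{|h|\le\varepsilon}k(y,h)\big(1-\cos(h\cdot\eta)\big)\,dh\ge0 .
\]

\subsection{Localization and freezing}

\begin{lem}\label{loc}
Let $\chi\in C_0^\infty(\BB_\varepsilon(0))$ and $\chi_w=\chi(\cdot-w)$. Then, pointwise in $v$ and $w$,
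\[
|J(\chi_wf)-\chi_wAf|\le C_{\varepsilon,\chi}\,E\,\ind_{\BB_2(w)} .
\]
\end{lem}

\begin{proof}
The left side vanishes outside $\BB_2(w)$. We have
\begin{align*}
J(\chi_wf)-\chi_wJf&=(J\chi_w)f-\int_{|h|\le\varepsilon}k\,(\chi_w-\chi_w')(f-f')\,dh,\\
Jf-Af&=\int_{|h|\le\varepsilon}k\,(1-\rho)(f-f')\,dh-\int_{|h|>\varepsilon}K\,(f-f')\,dh .
\end{align*}
By evenness of $k$ and \eqref{mom2}, $|J\chi_w|\le C_\chi W$. Each of the three integrals has the form $\int K\zeta\,(f-f')\,dh$, and \eqref{mom1}, \eqref{mom2} show that $\int K|\zeta|^2dh\le C_{\varepsilon,\chi}W$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lem}\label{freeze}
For every $w\in\R^3$ the following estimates hold.
\begin{enumerate}[i)]
\item $a(w,\eta)+\varepsilon^{-2s}W(w)\approx m(w,\eta)+\varepsilon^{-2s}W(w)$.
\item $\norm{(J-J_w)u}\lesssim\varepsilon\norm{m(w,D_v)u}$ for all $u\in C_0^\infty(\BB_\varepsilon(w))$.
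\end{enumerate}
\end{lem}

\begin{proof}
By scaling, $\int_0^\infty(1-\cos r\tau)r^{-1-2s}dr=c|\tau|^{2s}$ with $c>0$. The part $r>\varepsilon$ of this integral is at most $\varepsilon^{-2s}/s$. Taking $\tau=\omega\cdot\eta$ and using Lemma \ref{kernel}, we get
\begin{equation}\label{symb}
|\partial_y^ja(y,\eta)|\lesssim m(y,\eta)\lesssim a(y,\eta)+\varepsilon^{-2s}W(y),\qquad|j|\le3 .
\end{equation}
This proves i).

The function $(J-J_w)u$ vanishes outside $\BB_{2\varepsilon}(w)$. For $v$ in this ball, we apply the mean value theorem to $y\mapsto J_yu(v)$, and the Sobolev embedding $H^2(\BB_2(w))\subset L^\infty$ to its gradient:
\[
|J_vu(v)-J_wu(v)|^2\lesssim\varepsilon^2\sum_{|j|\le3}\int_{\BB_2(w)}|\partial_y^jJ_yu(v)|^2dy .
\]
Now integrate in $v$. For $y\in\BB_2(w)$, Plancherel's theorem and \eqref{symb} give $\norm{\partial_y^jJ_yu}\lesssim\norm{m(w,D_v)u}$, and ii) follows.
\end{proof}

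\subsection{Study of the frozen operator}

\begin{lem}\label{ode}
Let $N$ be any Euclidean norm on $\R^3$, let $\lambda>0$, and let $p$ be a continuous function with $C_0^{-1}p\le\lambda+N^{2s}\le C_0p$. Then, for $u\in\Sch(\R^3)$,
\[
\norm{p(D_v)u}+N(\xi)^{\frac{2s}{2s+1}}\norm u\le C\norm{(iv\cdot\xi+p(D_v))u},
\]
where $C$ depends only on $s$ and $C_0$.
\end{lem}

\begin{proof}
The Fourier transform of $(iv\cdot\xi+p(D_v))u$ is $F=-\xi\cdot\partial_\eta\hat u+p\hat u$. Integration along a half-line gives
\begin{equation}\label{duh}
\hat u(\eta)=\int_0^\infty U(t,\eta)F(\eta+t\xi)\,dt,\qquad U(t,\eta)=\exp\Big(-\int_0^tp(\eta+r\xi)\,dr\Big).
\end{equation}
By homogeneity and compactness,
\[
\int_0^1N(\eta+r\zeta)^{2s}dr\ge c\big(N(\eta)^{2s}+N(\zeta)^{2s}\big).
\]
Here $c>0$ depends only on $s$, because a linear map turns $N$ into the standard norm. With $\zeta=t\xi$ we obtain, for a new $c=c(s,C_0)$,
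\begin{equation}\label{U}
U(t,\eta)\le\exp\big(-ct\,p(\eta)-ct^{2s+1}N(\xi)^{2s}\big).
\end{equation}
Minkowski's inequality in \eqref{duh} and the second term in \eqref{U} give $N(\xi)^{2s/(2s+1)}\norm{\hat u}\le C\norm F$. The first term in \eqref{U} gives $\int_0^\infty U\,dt\le C/p(\eta)$. Hence, by Cauchy--Schwarz and the change of variable $\zeta=\eta+t\xi$,
\begin{align*}
\norm{p\hat u}^2&\le C\int\!\!\int_0^\infty p(\eta)U(t,\eta)|F(\eta+t\xi)|^2dt\,d\eta\\
&=C\int|F(\zeta)|^2\int_0^\infty p(\zeta-t\xi)\,e^{-\int_0^tp(\zeta-r\xi)\,dr}\,dt\,d\zeta=C\norm F^2 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{s4}

\subsection{The hypoelliptic estimate in localized form}

\begin{prop}\label{key}
There is a function $\chi\in C_0^\infty(\BB_1(0))$, with $\chi\ge0$ and $\int\chi=1$, such that the functions $u_w=\chi(\cdot-w)f$ satisfy, for every $l\in\R$,
\[
\norm{Wf}^2+\norm{m(v,\xi)^{\frac1{2s+1}}f}^2+\int\norm{m(w,D_v)u_w}^2dw
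\lesssim\norm{(iv\cdot\xi-\LL)f}^2+\norm{\jap v^lf}^2 .
\]
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty(\BB_\varepsilon(0))$ nonnegative and of integral one, with $\varepsilon$ to be chosen. For fixed $w$ put
\[
\lambda=\varepsilon^{-2s}W(w),\qquad p=a(w,\cdot)+\lambda,\qquad N=m(w,\cdot)^{1/(2s)} .
\]
By \eqref{weights}, $N$ is a Euclidean norm. By Lemma \ref{freeze} i), Lemma \ref{ode} applies with $C_0$ independent of $w$ and $\varepsilon$. With $g$ as in \eqref{gE},
\[
(iv\cdot\xi+p(D_v))u_w=(J_w-J)u_w+(Ju_w-\chi_wAf)+\chi_wg+(\lambda-V)u_w .
\]
By Lemmas \ref{loc} and \ref{pot}, the last three terms are bounded by $C_{\varepsilon,\chi}(|g|+E)\ind_{\BB_2(w)}$. The first term is estimated by Lemma \ref{freeze} ii). Therefore
\[
\norm{m(w,D_v)u_w}+m(w,\xi)^{\frac1{2s+1}}\norm{u_w}
\le C_1\varepsilon\norm{m(w,D_v)u_w}+C_{\varepsilon,\chi}\big\Vert|g|+E\big\Vert_{L^2(\BB_2(w))},
\]
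where $C_1\ge1$ does not depend on $\varepsilon$, $\chi$, $w$ or $\xi$. Fix $\varepsilon=1/(2C_1)$, fix $\chi$, and absorb the first term on the right. Then square and integrate in $w$. Since $m(w,\xi)\approx m(v,\xi)$ on the support of $u_w$,
\[
\int m(w,\xi)^{\frac2{2s+1}}\norm{u_w}^2dw\approx\norm{m(v,\xi)^{\frac1{2s+1}}f}^2 .
\]
As $W|f|\le E$, the left side in the proposition is $O(\norm g^2+\norm E^2)$. Lemma \ref{energy} concludes the proof.
\end{proof}

\subsection{Boundedness estimates for the velocity derivatives}

It remains to compare the localized norm with the first two terms of \eqref{est}. The collision operator plays no role in this step. Let $S$ be either $\jap{D_v}^{2s}$ or $\jap{v\wedge D_v}^{2s}$. Since $z\cdot(v\wedge\eta)=(z\wedge v)\cdot\eta$, formula \eqref{levy} gives
\begin{equation}\label{jump}
Sf(v)=f(v)+\int\big(f(v)-f(T_zv)\big)\nu(z)\,dz,
\end{equation}
where $T_zv=v+z$ in the first case and $T_zv=v+z\wedge v$ in the second. The map $T_z$ is an affine bijection, with Jacobian $1$ or $1+|z|^2$. In both cases
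\begin{equation}\label{Tz}
|T_zv-v|\le|z|\jap v,\qquad\frac{\jap v}{2\jap z}\le\jap{T_zv}\le2\jap z\jap v .
\end{equation}

\begin{lem}\label{ang}
For $w\ne0$ and $u\in\Sch(\R^3)$,
\[
\jap w^\gamma\norm{Su}_{L^2(\BB_2(w))}\lesssim\norm{m(w,D_v)u}+W(w)\norm u .
\]
\end{lem}

\begin{proof}
For $S=\jap{D_v}^{2s}$ this is Plancherel's theorem. Let $S=\jap{v\wedge D_v}^{2s}$, and let $S_0$ have classical symbol $|v\wedge\eta|^{2s}$. By \eqref{levy}, $(S-S_0)u=\int(u\circ T_z)\,\nu_0(z)\,dz$, whose norm is at most $\norm u$. So it suffices to treat $S_0$.

Put $e=w/|w|$. For $y\ne0$ let $\Pi_y=y\otimes y/|y|^2\in\R^9$, so that
\[
|\Pi_v-\Pi_\eta|^2=\frac{2|v\wedge\eta|^2}{|v|^2|\eta|^2}.
\]
Because $0<s<1$, the function
\[
\phi_y(Z)=c\big(|Z-\Pi_y|^{s-9/2}-|Z-\Pi_e|^{s-9/2}\big)
\]
belongs to $\HH=L^2(\R^9_Z)$. By translation, rotation and scaling, $\norm{\phi_v-\phi_\eta}_\HH^2$ is a constant multiple of $|\Pi_v-\Pi_\eta|^{2s}$. We can thus choose $c=c(s)$ so that
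\[
|v\wedge\eta|^{2s}=|v|^{2s}|\eta|^{2s}\norm{\phi_v-\phi_\eta}_\HH^2 .
\]
Since $\phi_e=0$, the vector $\Psi(y)=|y|^{2s}\phi_y$ has norm $|y|^s|e\wedge y|^s$. Expanding the square separates the variables:
\[
|v\wedge\eta|^{2s}=|e\wedge v|^{2s}|\eta|^{2s}+|v|^{2s}|e\wedge\eta|^{2s}-2\big(\Psi(v),\Psi(\eta)\big)_\HH .
\]
On $\BB_2(w)$ we have $|e\wedge v|\le2$ and $|v|\lesssim\jap w$, and consequently
\[
|S_0u(v)|\lesssim\big||D_v|^{2s}u(v)\big|+\jap w^{2s}\big||e\wedge D_v|^{2s}u(v)\big|+\jap w^s\norm{\Psi(D_v)u(v)}_\HH .
\]
Plancherel's theorem, for scalar and for $\HH$-valued functions, gives
\[
\norm{S_0u}_{L^2(\BB_2(w))}\lesssim\big\Vert\big(|\eta|^s+\jap w^s|e\wedge\eta|^s\big)^2\hat u\big\Vert .
\]
The lemma follows, since $\jap w|e\wedge\eta|\le|\eta|+|w\wedge\eta|$.
\end{proof}

\begin{lem}\label{glue}
With $u_w$ as in Proposition \ref{key},
\[
\norm{\jap v^\gamma Sf}^2\lesssim\int\norm{m(w,D_v)u_w}^2dw+\norm{Wf}^2 .
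\]
\end{lem}

\begin{proof}
Fix $v$. The function $f-\int_{\BB_2(v)}u_w\,dw$ vanishes on $\BB_1(v)$, and its modulus is at most $|f|$. Applying \eqref{jump} to it and using \eqref{Tz}, we get
\[
|Sf(v)|\le\int_{\BB_2(v)}|Su_w(v)|\,dw+\int_{|z|\jap v\ge1}|f(T_zv)|\,\nu(z)\,dz=:I_1(v)+I_2(v).
\]
By Cauchy--Schwarz and Lemma \ref{ang},
\[
\norm{\jap v^\gamma I_1}^2\lesssim\int\jap w^{2\gamma}\norm{Su_w}^2_{L^2(\BB_2(w))}dw
\lesssim\int\norm{m(w,D_v)u_w}^2dw+\norm{Wf}^2 .
\]
By \eqref{nu}, the set $\{|z|\jap v\ge1\}$ has $\nu$-mass $O(\jap v^{2s})$. On this set \eqref{Tz} gives $|z|\jap{T_zv}\ge1/3$. Cauchy--Schwarz and the change of variable $y=T_zv$ therefore yield
\begin{align*}
\norm{\jap v^\gamma I_2}^2&\lesssim\iint_{|z|\jap v\ge1}\jap v^{2\gamma+2s}|f(T_zv)|^2\nu(z)\,dz\,dv\\
&\lesssim\int\jap y^{2\gamma+2s}|f(y)|^2\int_{|z|\jap y\ge1/3}\jap z^{|2\gamma+2s|}\nu(z)\,dz\,dy\lesssim\norm{Wf}^2 .\qedhere
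\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{send}

\begin{proof}[Proof of i)]
Let $f\in\Sch(\R^3_x\times\R^3_v)$. For each $\xi$, apply Proposition \ref{key} and Lemma \ref{glue} to the Fourier transform of $f$ in $x$, and integrate in $\xi$. Since
\[
\jap v^{\frac\gamma{2s+1}}\big(|\xi|^{\frac{2s}{2s+1}}+|v\wedge\xi|^{\frac{2s}{2s+1}}\big)\le2\,m(v,\xi)^{\frac1{2s+1}},
\]
Plancherel's theorem gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of ii)]
In view of i), the estimate with brackets is equivalent to
\begin{equation}\label{low}
\norm{\jap v^{\frac\gamma{2s+1}}f}\lesssim\norm{\PP f}+\norm{\jap v^lf}.
\end{equation}
Condition \eqref{range} says exactly that $\gamma/(2s+1)\le\max(\gamma+2s,l)$. Under this condition, \eqref{low} follows from i).

Conversely, assume \eqref{low}. Fix nonzero $\varphi,\psi\in C_0^\infty(\BB_1(0))$, put $\psi_w=\psi(\cdot-w)$, and take $f=\delta^{3/2}\varphi(\delta x)\psi_w(v)$. As $\delta\to0$ we have $\norm{v\cdot\partial_xf}\to0$, so that
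\[
\jap w^{\frac\gamma{2s+1}}\lesssim\norm{\LL\psi_w}+\jap w^l .
\]
We claim that $|A\psi_w(v)|\lesssim W(v)\jap{v-w}^{-n}$ for every $n$. For $|v-w|\le2$ this is \eqref{Abound}. For $|v-w|>2$ only jumps with $|h|\ge|v-w|/2$ contribute, and the claim follows from \eqref{mom1}. Peetre's inequality now gives $\norm{A\psi_w}\lesssim W(w)$. Lemmas \ref{pot} and \ref{L2} give the same bound for $V\psi_w$ and $\LL_2\psi_w$. Hence
\[
\jap w^{\frac\gamma{2s+1}}\lesssim\jap w^{\gamma+2s}+\jap w^l ,
\]
and \eqref{range} follows by letting $|w|\to\infty$.
\end{proof}

\appendix
\section{Appendix}

We gather here the conventions and the integral formulas used above.

\subsection{Principal values}\label{apv}

An integral of $u(v)-u(v+h)$ against an even singular kernel is defined by averaging over $\pm h$, and likewise over $\pm z$ in \eqref{jump}. A collision integral is the limit, as $\delta\to0$, of the same integral with $b$ replaced by $b\,\ind_{\theta>\delta}$. This truncation preserves the evenness of $\beta$ and $k$, the symmetry of $K$ and all the upper bounds. For the truncated kernels, the identities of Section \ref{s2} involve only absolutely convergent integrals.

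These identities pass to the limit by dominated convergence, using \eqref{cancel} and the bounds obtained in the proofs of Lemma \ref{L2}, Lemma \ref{pot} and \eqref{Abound}. For \eqref{form} one also uses \eqref{mom1} and the bound $|f-f'|\le C_{f,n}|h|\jap h^n\jap v^{-n}$, valid for Schwartz functions.

\subsection{Carleman representation}\label{acarl}

Put $h=v'-v$ and $\alpha=v_*-v'$. Then $\alpha\cdot h=\frac14|v-v_*|^2-|v'-\frac{v+v_*}2|^2$, and polar coordinates about $\frac{v+v_*}2$ give
\[
d\sigma\,dv_*=\frac4{|\alpha+h|}\,\delta_0(\alpha\cdot h)\,d\alpha\,dh .
\]
We may integrate the Dirac mass in $\alpha$ or in $h$. With $\beta(\alpha,h)=4B/(|h|\,|\alpha+h|)$, this gives
\begin{equation}\label{carl}
\iint BF\,d\sigma\,dv_*=\int_{\R^3}\int_{h^\perp}\beta F\,d\alpha\,dh
=\int_{\R^3}\int_{\alpha^\perp}\frac{|h|}{|\alpha|}\,\beta F\,dh\,d\alpha
\end{equation}
whenever $BF$ is nonnegative or integrable. We have $|v-v_*|^2=|\alpha|^2+|h|^2$ and $\tan(\theta/2)=|h|/|\alpha|$. So $\beta$ depends only on $|\alpha|$ and $|h|$. With $R_0=\cot(\theta_0/2)$, assumption \eqref{hyp} gives
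\begin{equation}\label{beta}
\ind_{|\alpha|\ge R_0|h|}\frac{|\alpha|^{1+\gamma+2s}}{|h|^{3+2s}}\lesssim\beta(\alpha,h)
\lesssim\ind_{|\alpha|\ge|h|}\frac{|\alpha|^{1+\gamma+2s}}{|h|^{3+2s}} .
\end{equation}

\subsection{The cancellation lemma}

For our cross section, \cite[Lemma 1]{ADVW} states that, for $\varphi\in\Sch(\R^3)$,
\begin{equation}\label{cancel}
\iint B\,(\varphi'_*-\varphi_*)\,d\sigma\,dv_*=C_B\int|v-y|^\gamma\varphi(y)\,dy,
\end{equation}
where $C_B=2\pi\int_0^{\pi/2}\sin\theta\,b(\cos\theta)\big(\cos^{-3-\gamma}(\theta/2)-1\big)\,d\theta<\infty$.

\subsection{Fractional powers}

For $X\ge0$ we have $X^s=c_s\int_0^\infty(1-e^{-tX})t^{-1-s}dt$. Let $\Gamma_t(z)=(4\pi t)^{-3/2}e^{-|z|^2/(4t)}$, whose Fourier transform is $e^{-t|\zeta|^2}$, and set
\[
\nu=c_s\int_0^\infty e^{-t}\,\Gamma_t\,\frac{dt}{t^{1+s}},\qquad
\nu_0=c_s\int_0^\infty(1-e^{-t})\,\Gamma_t\,\frac{dt}{t^{1+s}} .
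\]
Both are nonnegative radial functions, and $\int\nu_0=1$. Subtracting the formulas for $X=1$ and for $X=|\zeta|^2$ from the formula for $X=\jap\zeta^2$, we get
\begin{equation}\label{levy}
\jap\zeta^{2s}=1+\int\big(1-\cos(z\cdot\zeta)\big)\nu(z)\,dz=|\zeta|^{2s}+\int\cos(z\cdot\zeta)\,\nu_0(z)\,dz .
\end{equation}
Finally, the inequality $t+|z|^2/(8t)\ge|z|/2$ and a scaling in $t$ give
\begin{equation}\label{nu}
\nu(z)\lesssim|z|^{-3-2s}e^{-|z|/2}.
\end{equation}

\end{document}
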